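\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Monotonicity Formula for Inward/outward Energy of 3D Semi-linear Wave Equation\footnote{MSC classes: 35L71, 35L05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of three theorems of R. Shen on non-radial solutions to the defocusing equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$. The first describes the distribution of energy at large times. The other two give scattering when the initial energy density is integrable against $1+|x|^\kappa$ with $\kappa>\frac{5-p}{2}$, if $3<p<5$, or against $|x|$, if $p=3$. All three follow from one inequality, which comes from differentiating a piecewise linearly weighted sum of the inward and outward energies. The other ingredients are the inequalities of H\"older, Hardy and Strichartz and the standard well-posedness theory.
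\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about real-valued solutions to
\[
 \left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u, & (x,t)\in\Rm^3\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1), &\end{array}\right.\quad (CP1)
\]
with $3\leq p\leq5$. We write $\vec u=(u,u_t)$ and $\Hc^s=\dot H^s\times\dot H^{s-1}(\Rm^3)$, and denote the free wave group by $\mathbf S_L(t)$. A solution \emph{scatters in} $\Hc^s$ as $t\to\pm\infty$ if $\mathbf S_L(-t)\vec u(t)$ has a limit in that space.

\paragraph{Energy and scaling} The energy density and the conserved energy are
\[
 e(x,t)=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{|u|^{p+1}}{p+1},\qquad E=\int_{\Rm^3}e(x,t)\,dx.
\]
The scaling of the equation preserves the $\Hc^{s_p}$ norm, where $s_p=\frac32-\frac2{p-1}$. For $3\leq p<5$, Dodson \cite{dodson1,dodson2} proved that all radial data in $\Hc^{s_p}$ lead to scattering; see Du-Liu \cite{duliu} for a recent extension. To our knowledge the non-radial problem is open.

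\paragraph{Weighted energy} For non-radial data one may assume instead that $(1+|x|^\kappa)e(x,0)$ is integrable.
\begin{itemize}
 \item The conformal method of Ginibre-Velo \cite{gvconformal} corresponds to $\kappa=2$.
 \item For $3\leq p<5$, Yang \cite{yang} obtained scattering whenever $\kappa>1$.
 \item Shen \cite{shen} reached $\kappa>\frac{5-p}2$ for $3<p<5$, and the scale-invariant weight $|x|$ for $p=3$. These are the results we reprove.
\end{itemize}

\subsection{Motivation and Idea}

\paragraph{Inward and outward energies} We keep the splitting of the energy introduced in \cite{shen}. Throughout, $r=|x|$ and $|\slashed\nabla u|^2=|\nabla u|^2-|u_r|^2$.

\begin{definition}
Let $\mathbf L_\pm u=u_r+u/r\pm u_t$. The inward $(-)$ and outward $(+)$ densities and energies are
\[
 e_\mp=\frac14|\mathbf L_\pm u|^2+\frac14|\slashed\nabla u|^2+\frac{|u|^{p+1}}{2(p+1)},\qquad E_\mp(t)=\int_{\Rm^3}e_\mp(x,t)\,dx.
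\]
\end{definition}

\paragraph{Earlier proofs} The argument of \cite{shen} starts from the Morawetz estimate of Perthame-Vega \cite{pv}. It constructs a measure on the $t$-axis, proves a flux formula for general regions, takes limits of fluxes through light cones, and derives a weighted Morawetz estimate. The scattering proofs then use a fractional chain rule and, for $p=3$, a separate small data argument outside a light cone.

The shortest earlier route to the decay of energy that we know is that of Li-Shen-Wei \cite{lsw} and Li-Shen \cite{lishen}. They compute a full Morawetz identity, complete squares in its boundary terms, and cancel its main term by energy conservation and finite speed of propagation. This gives bounds by $\int\min\{|x|/T,1\}e(x,0)\,dx$, so estimates of the form \eqref{decay} below should be credited to them. Their theorems concern dimension two or sub-conformal powers, but the calculation also applies to (CP1). However, its interior space-time integral of $|u|^{p+1}$ carries the factor $p-3$, and so disappears in the cubic case.

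\paragraph{A monotone quantity} We fix $T>0$ and check directly that
\begin{equation}\label{defQ}
 Q(t)=\int_{\Rm^3}\big(\min\{t+2r,T\}\,e_-+\max\{t-r,0\}\,e_+\big)\,dx
\end{equation}
is nonincreasing on $[0,T]$. The weights are chosen for the following reasons.
\begin{itemize}
 \item They agree at $r=0$. Thus the fluxes of $e_-$ and $e_+$ through the axis cancel and never have to be measured.
 \item They are bounded. Thus the result passes at once to all finite-energy solutions.
 \item The value $Q(T)$ controls both the inward energy and the energy inside the light cone, while $Q(0)=o(T)$.
 \item The slope $2$ makes $-Q'$ control the integral of $e_-$ over $\{t+2r<T\}$. These regions exhaust the half-space $t>0$, so for $p=3$ we obtain the whole scattering norm.
\end{itemize}
No prior Morawetz estimate, flux through a cone, exterior estimate or fractional chain rule is needed.

\paragraph{Sources of the ingredients} The balance laws \eqref{balance}, which we derive below, are the differential form of the flux formula in \cite{shen}. That paper also weights $e_-$ by a function of $t+r$ and absorbs the error by the Morawetz density. Where neither weight in \eqref{defQ} is truncated, our multiplier is $2(t\partial_t+r\partial_r)+r(\partial_t+\partial_r)$ acting on $ru$. Its first part is the dilation multiplier of Morawetz \cite{morawetz}. Its second part is one of the multipliers of Dafermos-Rodnianski \cite{dr}, applied to (CP1) in \cite{yang}. The passage from decay to scattering by interpolation and continuity follows the plan of \cite{shen}, but we put the nonlinearity in $L^1L^2$, as in \cite{shenexterior}, and in the spaces of Lindblad-Sogge \cite{ls}. Our contribution is the choice of \eqref{defQ} and the shorter proof that results.

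\subsection{Main Results}

The following are the three main theorems of \cite{shen}, with the same assumptions and conclusions. We add only the explicit bound \eqref{L4}.

\begin{theorem}\label{main1}
Let $3\leq p\leq5$ and $0<c<1$. Every finite-energy solution to (CP1) satisfies
\[
 \lim_{t\to\pm\infty}E_\mp(t)=0,\qquad \lim_{t\to\pm\infty}\int_{|x|<c|t|}e(x,t)\,dx=0.
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $3<p<5$, $\kappa>\frac{5-p}2$ and $\int_{\Rm^3}(1+|x|^\kappa)e(x,0)\,dx<\infty$. Then there are $(v_0^\pm,v_1^\pm)\in\Hc^{s_p}\cap\Hc^1$ for which the solution to (CP1) satisfies
\[
 \lim_{t\to\pm\infty}\big\|\vec u(t)-\mathbf S_L(t)(v_0^\pm,v_1^\pm)\big\|_{\Hc^s}=0,\qquad s_p\leq s\leq1.
\]
\end{theorem}

\begin{theorem}\label{main3}
Let $p=3$, $(u_0,u_1)\in\Hc^{1/2}$ and $E_{1,0}(u_0,u_1):=\int_{\Rm^3}|x|\,e(x,0)\,dx<\infty$. The energy may be infinite. Then the solution to (CP1) is global and scatters in $\Hc^{1/2}$ as $t\to\pm\infty$. Moreover
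\begin{equation}\label{L4}
 \int_0^\infty\!\!\int_{\Rm^3}|u|^4\,dxdt\leq16\,E_{1,0}(u_0,u_1).
\end{equation}
\end{theorem}

\begin{remark}
Replacing $u(x,t)$ by $u(x,-t)$ exchanges $e_+$ and $e_-$ and preserves all the assumptions. We therefore consider positive times only.
\end{remark}

\subsection{The Structure of This Paper}

Section 2 contains two consequences of Hardy's inequality and the standard results that we quote. The monotonicity of $Q$ is proved in Section 3. Theorem \ref{main1} is deduced in Section 4, and the two scattering theorems in Section 5.

\section{Preliminary Results}

\paragraph{Notations} We write $A\lesssim B$ for $A\leq CB$, where $C$ never depends on the time interval. The space $L^qL^m(I)$ is $L^q_t(I;L^m_x(\Rm^3))$.

\subsection{Technical Lemmata}

We use Hardy's inequality in the following form, see \cite[Chapter 2]{bcd}:
\begin{equation}\label{hardy}
 \big\||x|^{-\sigma}f\big\|_{L^2(\Rm^3)}\lesssim\|f\|_{\dot H^\sigma(\Rm^3)},\qquad 0\leq\sigma<3/2.
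\end{equation}

\begin{lemma}\label{compare}
Let $h$ be Lipschitz on $[0,\infty)$ and constant for large $r$. At any time at which $u$ has finite energy,
\[
 \int_{\Rm^3}h(r)(e_-+e_+)\,dx=\int_{\Rm^3}h(r)\,e\,dx-\frac12\int_{\Rm^3}h'(r)\frac{u^2}{r}\,dx.
\]
\end{lemma}
\begin{proof}
Expanding the squares gives $e_-+e_+-e=\frac1{2r^2}\partial_r(ru^2)$. If $u\in C_c^\infty(\Rm^3)$, we integrate by parts in $r$. The general case follows by density in $\dot H^1$ and \eqref{hardy}, since $h$ and $rh'$ are bounded.
\end{proof}

\begin{lemma}\label{embed}
Let $\frac12\leq s\leq1$, and let $f$ belong to $\dot H^1$ or $\dot H^{1/2}$. Then
\[
 \|(f,g)\|_{\Hc^s}^2\lesssim\int_{\Rm^3}|x|^{2-2s}\big(|\nabla f|^2+|g|^2\big)\,dx.
\]
\end{lemma}
\begin{proof}
The dual of \eqref{hardy} with $\sigma=1-s$ is $\|g\|_{\dot H^{s-1}}\lesssim\||x|^{1-s}g\|_{L^2}$. We apply it to $g$ and to $\nabla f$.
\end{proof}

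\subsection{Strichartz Estimates and Local Theory}

\paragraph{Strichartz estimates} For $\frac12\leq s\leq1$ we set $N_s=L^{\frac2{1+s}}L^{\frac2{2-s}}$. In particular $N_1=L^1L^2$ and $N_{1/2}=L^{4/3}L^{4/3}$.

\begin{proposition}[Ginibre-Velo \cite{gvstrichartz}]\label{strichartz}
Let $2\leq q\leq\infty$ and $2\leq m<\infty$ satisfy $\frac1q+\frac1m\leq\frac12$ and $\frac1q+\frac3m=\frac32-s$. If $\partial_t^2v-\Delta v=F$ on $I=[t_0,t_1]$, then
\[
 \|\vec v\|_{C(I;\Hc^s)}+\|v\|_{L^qL^m(I)}\lesssim\|\vec v(t_0)\|_{\Hc^s}+\|F\|_{N_s(I)}.
\]
\end{proposition}

\noindent Applying this to the Duhamel term alone, we obtain
\begin{equation}\label{cauchy}
 \big\|\mathbf S_L(-t_1)\vec v(t_1)-\mathbf S_L(-t_0)\vec v(t_0)\big\|_{\Hc^s}\lesssim\|F\|_{N_s([t_0,t_1])}.
\end{equation}

\paragraph{Well-posedness} The next two classical results specify what we mean by a solution. For the first, see \cite{jorgens,gvglobal} if $p<5$ and \cite{grillakis,ss} if $p=5$, or the book \cite{sogge}. For the second, see \cite{ls} and \cite[Section 2]{dl}.

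\begin{proposition}[Finite energy]\label{wpenergy}
Let $3\leq p\leq5$. For data in $(\dot H^1\cap L^{p+1})\times L^2$, (CP1) has a unique solution with $\vec u\in C(\Rm;\Hc^1)$ and $u\in L^p_{loc}L^{2p}$. Its energy is conserved. For each $T>0$, the map from the data to $\vec u\in C([0,T];\Hc^1)$ is continuous. If the data are in $C_c^\infty$, then $u$ is $C^2$ and compactly supported on $\Rm^3\times[0,T]$.
\end{proposition}

\begin{proposition}[Cubic equation]\label{wpcubic}
Let $p=3$. For data in $\Hc^{1/2}$, (CP1) has a unique maximal solution with $\vec u\in C([0,T_+);\Hc^{1/2})$ and $u\in L^4L^4([0,T])$ for all $T<T_+$. For each such $T$, the solution map is defined and continuous from a neighbourhood of the data in $\Hc^{1/2}$ to $L^4L^4([0,T])$. If $u\in L^4L^4([0,T_+))$, then $T_+=\infty$ and $u$ scatters in $\Hc^{1/2}$ as $t\to+\infty$.
\end{proposition}

\section{Monotonicity Formula for Inward and Outward Energies}

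\begin{proposition}[Main inequality]\label{key}
Let $3\leq p\leq5$ and let $u$ be a finite-energy solution to (CP1). For every $T>0$,
\begin{equation}\label{keyineq}
\begin{split}
 TE_-(T)+\int_{|x|<T}(T-|x|)\,e_+(x,T)\,dx&+\iint_{t>0,\ t+2|x|<T}e_-\,dxdt\\
 &\leq\int_{\Rm^3}\min\{2|x|,T\}\,e_-(x,0)\,dx.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the data are in $C_c^\infty$. Indeed, such data are dense in $(\dot H^1\cap L^{p+1})\times L^2$. On this space the right side of \eqref{keyineq} is continuous by \eqref{hardy}, and the left side is lower semicontinuous by Proposition \ref{wpenergy} and Fatou's lemma.

\medskip\noindent\textbf{Step 1 (Balance laws).} The function $w(r,\omega,t)=ru(r\omega,t)$, $\omega\in\Sm^2$, solves
\begin{equation}\label{eqw}
 w_{tt}-w_{rr}-r^{-2}\Delta_\omega w+r^{1-p}|w|^{p-1}w=0.
\end{equation}
We define the following nonnegative functions of $(r,t)$:
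\begin{align*}
 K_\pm&=\int_{\Sm^2}\frac{(w_t\pm w_r)^2}4\,d\omega,\\
 V&=\int_{\Sm^2}\left(\frac{|\nabla_\omega w|^2}{4r^2}+\frac{|w|^{p+1}}{2(p+1)r^{p-1}}\right)d\omega,\\
 M&=\int_{\Sm^2}\left(\frac{|\nabla_\omega w|^2}{2r^3}+\frac{(p-1)|w|^{p+1}}{2(p+1)r^{p}}\right)d\omega.
\end{align*}
Then $K_\pm+V=r^2\int_{\Sm^2}e_\mp\,d\omega$, and $p\geq3$ gives
\begin{equation}\label{MV}
 rM\geq2V.
\end{equation}
Multiplying \eqref{eqw} by $\frac12(w_t\pm w_r)$ and integrating by parts on $\Sm^2$, we get $(\partial_t\mp\partial_r)K_\pm+(\partial_t\pm\partial_r)V=\mp M$. Here $M$ comes from the derivatives of the factors $r^{-2}$ and $r^{1-p}$ in $V$. In other words,
\begin{equation}\label{balance}
 \partial_t(K_\pm+V)=\pm\partial_r(K_\pm-V)\mp M.
\end{equation}
Since $u\in C^2$, the functions $K_\pm$ and $V$ are $C^1$ up to $r=0$, with $V=O(r^2)$ and $M=O(r)$. At $r=0$ we have $w_t=0$, and hence $K_+=K_-$.

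\medskip\noindent\textbf{Step 2 (Weights).} For $0\leq t\leq T$ let $a=\min\{t+2r,T\}$ and $b=\max\{t-r,0\}$. The quantity \eqref{defQ} is the Lipschitz function
\[
 Q(t)=\int_0^\infty\big[a(K_++V)+b(K_-+V)\big]\,dr.
\]
We differentiate, use \eqref{balance} and integrate by parts in $r$. Since $a=b=t$ at $r=0$, the boundary term is $t(K_--K_+)|_{r=0}=0$. Thus for almost every $t$
\[
 Q'(t)=\int_0^\infty\big[(a_t-a_r)K_++(b_t+b_r)K_-+(a_t+a_r+b_t-b_r)V-(a-b)M\big]\,dr.
\]
Let $\chi_1$ and $\chi_2$ be the characteristic functions of $\{t+2r<T\}$ and $\{r<t\}$. Almost everywhere we have $(a_t,a_r)=(\chi_1,2\chi_1)$ and $(b_t,b_r)=(\chi_2,-\chi_2)$. In addition
\[
 a-b=\min\{2r,T-t\}+\min\{r,t\}\geq(2\chi_1+\chi_2)\,r.
\]
Therefore \eqref{MV} gives
\[
 Q'(t)\leq\int_0^\infty\big[-\chi_1K_++(3\chi_1+2\chi_2)V-(4\chi_1+2\chi_2)V\big]\,dr
 =-\int_{t+2|x|<T}e_-\,dx.
\]
Integrating over $[0,T]$, we obtain \eqref{keyineq}.
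\end{proof}

\section{Energy Distribution of Solutions}

\begin{corollary}\label{cor}
Let $3\leq p\leq5$ and let $u$ be a finite-energy solution to (CP1). For every $T>0$,
\begin{equation}\label{decay}
 \max\left\{E_-(T),\ \int_{|x|<T}\Big(1-\frac{|x|}T\Big)e(x,T)\,dx\right\}\leq\int_{\Rm^3}\min\Big\{\frac{2|x|}T,1\Big\}\,e(x,0)\,dx.
\end{equation}
In addition,
\begin{equation}\label{integrated}
 \int_0^\infty E_-(t)\,dt\leq2\int_{\Rm^3}|x|\,e(x,0)\,dx.
\end{equation}
\end{corollary}
\begin{proof}
The weight $\min\{2r,T\}$ is nondecreasing, so Lemma \ref{compare} allows us to replace $e_-$ by $e$ on the right side of \eqref{keyineq}. The weight $\max\{T-r,0\}$ is nonincreasing, so the same lemma gives
\[
 \int_{|x|<T}(T-|x|)\,e(x,T)\,dx\leq TE_-(T)+\int_{|x|<T}(T-|x|)\,e_+(x,T)\,dx.
\]
Dividing \eqref{keyineq} by $T$ now proves \eqref{decay}. For \eqref{integrated} we keep only the double integral in \eqref{keyineq} and let $T\to\infty$.
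\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The right side of \eqref{decay} tends to zero as $T\to\infty$ by dominated convergence. Both limits follow, because $1-|x|/T\geq1-c$ for $|x|<cT$.
\end{proof}

\section{Application on Scattering Theory}

\subsection{Proof of Theorem \ref{main2}}

Since $\frac{5-p}2<1$, we may decrease $\kappa$ and assume $\kappa\leq1$. Let
\[
 F=-|u|^{p-1}u,\qquad P(t)=\int_{\Rm^3}|u(x,t)|^{p+1}dx,\qquad G(t)=\|F(t)\|_{L^2}.
\]
The function $G$ is locally integrable by Proposition \ref{wpenergy}. We have $P\leq2(p+1)E_-$ and $\min\{y,1\}\leq\min\{y^\kappa,1\}$ for $y\geq0$. Thus \eqref{decay} gives
\begin{equation}\label{Pdecay}
 P(t)\lesssim(1+t)^{-\kappa},\qquad t\geq0.
\end{equation}
The data lie in $\Hc^{s_p}$ by Lemma \ref{embed}, because $2-2s_p=\frac{5-p}{p-1}<\kappa$. It suffices to prove
\[
 F\in N_1(\Rm^+)\cap N_{s_p}(\Rm^+).
\]
Indeed, \eqref{cauchy} then shows that $\mathbf S_L(-t)\vec u(t)$ converges in $\Hc^{s_p}\cap\Hc^1$. This space embeds in $\Hc^s$ for every $s\in[s_p,1]$, and $\mathbf S_L(t)$ is an isometry of $\Hc^s$.

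\paragraph{Step 1 (Energy space)} Choose $\theta\in(0,1)$ so close to $1$ that
\[
 \kappa\theta>2\gamma,\qquad\hbox{where}\quad\gamma=\frac{(5-p)(2-\theta)}4\in(0,1).
\]
This is possible because $\kappa>\frac{5-p}2$. Define $m$, $q$ and $\beta$ by
\[
 2p=\theta(p+1)+(1-\theta)m,\qquad\frac1q+\frac3m=\frac12,\qquad\beta=\frac{(1-\theta)m}2.
\]
Then $6<2p<m<\infty$, so Proposition \ref{strichartz} applies to $(q,m)$ with $s=1$. We also have
\[
 \frac\beta q=\frac{(1-\theta)(m-6)}4=\frac{2(p-3)+\theta(5-p)}4=1-\gamma.
\]
H\"older's inequality in $x$ gives $G\leq P^{\theta/2}\|u\|_{L^m}^\beta$. Let $g(T)=\int_{t_0}^TG\,dt$ for $T\geq t_0\geq0$. By H\"older's inequality in $t$, Proposition \ref{strichartz} and energy conservation,
\[
 g(T)\leq\delta(t_0)\|u\|_{L^qL^m([t_0,T])}^\beta\leq C\delta(t_0)\big(E^{1/2}+g(T)\big)^\beta,\qquad
 \delta(t_0)=\left(\int_{t_0}^\infty P^{\frac\theta{2\gamma}}dt\right)^{\gamma}.
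\]
By \eqref{Pdecay} and the choice of $\theta$, we have $\delta(t_0)\to0$ as $t_0\to\infty$. Fix $t_0$ with $C\delta(t_0)(E^{1/2}+1)^\beta<1$. The continuous function $g$ starts from $0$ and cannot take the value $1$. Hence $G\in L^1(\Rm^+)$, that is, $F\in N_1(\Rm^+)$.

\paragraph{Step 2 (A space-time bound)} H\"older's inequality in $x$ and then in $t$ gives
\begin{align*}
 \int_0^\infty\!\!\int_{\Rm^3}|u|^{2(p-1)}dxdt&\leq\int_0^\infty P^{\frac2{p-1}}G^{\frac{2(p-3)}{p-1}}dt\\
 &\leq\left(\int_0^\infty P^{\frac2{5-p}}dt\right)^{\frac{5-p}{p-1}}\left(\int_0^\infty G\,dt\right)^{\frac{2(p-3)}{p-1}}.
\end{align*}
This is finite by \eqref{Pdecay} and Step 1. Thus $|u|^{p-1}\in L^2L^2(\Rm^+)$.

\paragraph{Step 3 (Critical space)} Let $s=s_p\in(\frac12,1)$. We first check that $F\in N_s$ on bounded intervals. Since $\frac1{p+1}<\frac s2$, there is $\lambda\in(0,s)$ with $\frac s2=\frac\lambda2+\frac{1-\lambda}{p+1}$. Then
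\[
 \|F(t)\|_{L^{2/(2-s)}}\leq\|F(t)\|_{L^2}^\lambda\|F(t)\|_{L^{(p+1)/p}}^{1-\lambda}\lesssim G(t)^\lambda,
\]
because $P$ is bounded. The right side is locally in $L^{2/(1+s)}$, as $2\lambda<1+s$. In particular $\vec u(t)\in\Hc^s$ for all $t\geq0$ by Proposition \ref{strichartz}.

Now let $I=[t_0,T]$. H\"older's inequality and Proposition \ref{strichartz}, with the pair $(\frac2s,\frac2{1-s})$, give
\begin{align*}
 \|F\|_{N_s(I)}&\leq\big\||u|^{p-1}\big\|_{L^2L^2(I)}\|u\|_{L^{2/s}L^{2/(1-s)}(I)}\\
 &\leq C\big\||u|^{p-1}\big\|_{L^2L^2([t_0,\infty))}\big(\|\vec u(t_0)\|_{\Hc^s}+\|F\|_{N_s(I)}\big).
\end{align*}
By Step 2 we may choose $t_0$ so that the factor before the parentheses is at most $\frac12$. Then $\|F\|_{N_s([t_0,T])}\leq\|\vec u(t_0)\|_{\Hc^s}$ for all $T>t_0$. Therefore $F\in N_{s_p}(\Rm^+)$. \qed

\begin{remark}
The right side of \eqref{keyineq} involves only $e_-$. So \eqref{Pdecay} and Step 1 remain valid if we assume only $E<\infty$ and $\int|x|^\kappa e_-(x,0)\,dx<\infty$. This recovers the observation in \cite{shen} that these two conditions imply scattering in $\Hc^1$ as $t\to+\infty$.
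\end{remark}

\subsection{Proof of Theorem \ref{main3}}

For $p=3$ we have $|u|^4\leq8e_-$. Thus \eqref{integrated} proves \eqref{L4} for finite-energy solutions.

For general data we cut off near the origin, as in \cite{shen}. Fix a smooth function $\phi:\Rm^3\to[0,1]$ which equals $0$ for $|x|\leq\frac12$ and $1$ for $|x|\geq1$. Let $\phi_\eps(x)=\phi(x/\eps)$ and $(u_0^\eps,u_1^\eps)=(\phi_\eps u_0,\phi_\eps u_1)$. By the Cauchy-Schwarz inequality,
\[
 \int_{\Rm^3}|x|\,|u_0\nabla\phi_\eps|^2dx\lesssim\frac1\eps\int_{|x|<\eps}|u_0|^2dx\lesssim\left(\int_{|x|<\eps}|x|\,|u_0|^4dx\right)^{1/2}\to0
\]
as $\eps\to0^+$. Together with dominated convergence this gives
\[
 E_{1,0}(u_0^\eps-u_0,u_1^\eps-u_1)\to0,\qquad E_{1,0}(u_0^\eps,u_1^\eps)\to E_{1,0}(u_0,u_1).
\]
The new data vanish near the origin, so they have finite energy. By Lemma \ref{embed} they belong to $\Hc^{1/2}$ and converge to $(u_0,u_1)$ in this space.

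The corresponding finite-energy solutions $u^\eps$ satisfy \eqref{L4}. Hence $(u^\eps)^3\in N_{1/2}(\Rm^+)$, and Proposition \ref{strichartz} shows that $u^\eps$ is also the solution given by Proposition \ref{wpcubic}. By continuous dependence, for every $T<T_+$,
\[
 \int_0^T\!\!\int_{\Rm^3}|u|^4dxdt=\lim_{\eps\to0^+}\int_0^T\!\!\int_{\Rm^3}|u^\eps|^4dxdt\leq16\,E_{1,0}(u_0,u_1).
\]
We let $T\to T_+$. Proposition \ref{wpcubic} then gives $T_+=\infty$ and scattering in $\Hc^{1/2}$, and \eqref{L4} follows. \qed

\end{document}
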